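\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbb{P}}
\renewcommand{\k}{\mathrm{k}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}

\title[Closed conjugacy classes]{Closed conjugacy classes of dynamically regular automorphisms of affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Blanc proved that every dynamically regular element of the special automorphism group of the affine plane has a closed conjugacy class. We show that in dimension $n\ge 3$ this statement holds if and only if the field has characteristic zero and $n$ is prime. In characteristic zero and in any dimension, it holds for all dynamically regular elements that preserve no rational fibration.
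\end{abstract}
\maketitle

\section{Introduction}
Let $\k$ be an algebraically closed field and let $n\ge2$. We denote by $\SAut(\A^n_\k)$ the group of polynomial automorphisms of Jacobian $1$. A subset of it is closed when, for each $D$, its elements of degree $\le D$ form a Zariski-closed set. We write $C(f)$ for the conjugacy class of $f$ in this group.

An element $f\in\Aut(\A^n_\k)$ of degree $\ge2$ is \emph{dynamically regular} if the indeterminacy loci $I_f$ and $I_{f^{-1}}$ in $\p^n_\k$ are disjoint. For such an $f$ of Jacobian $1$, Blanc \cite[Theorem 1.1]{Bl16} proved that each set
\begin{equation}\label{Eq:Blanc}
\{hfh^{-1}\mid h\in\SAut(\A^n_\k),\ \deg(h)\le C\}
\end{equation}
is closed. He deduced that $C(f)$ is weakly closed when $\k$ is uncountable, and that it is closed when $n=2$. What is missing for $n\ge3$ is a bound on the degree of some conjugating map in terms of the degree of the conjugate.

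We determine exactly the dimensions and the fields for which the class is always closed.

\begin{theorem}\label{Thm:Main}
The following are equivalent:
\begin{enumerate}[$(1)$]
\item The class $C(f)$ is closed for every dynamically regular $f\in\SAut(\A^n_\k)$.
\item Either $n=2$, or $\mathrm{char}(\k)=0$ and $n$ is prime.
\end{enumerate}
\end{theorem}

The positive part comes from a result valid in every dimension. We say that $f$ is \emph{primitive} if there is no dominant rational map $\pi\colon\A^n\dashrightarrow B$, with $0<\dim B<n$, such that $\pi f=g\pi$ for some birational map $g$ of $B$.

\begin{theorem}\label{Thm:Primitive}
Assume that $\mathrm{char}(\k)=0$. Let $f\in\Aut(\A^n_\k)$ be dynamically regular and primitive; primitivity is automatic if $1+\dim I_f$ is coprime to $n$.
\begin{enumerate}[$(1)$]
\item For each $D$ there is $C$ such that, if $h\in\Aut(\A^n_\k)$ and $\deg(hfh^{-1})\le D$, then $\deg(hf^i)\le C$ for some $i\in\Z$.
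\item If $\Jac(f)=1$, then $C(f)$ is closed.
\item The group $\langle f\rangle$ has finite index in the centraliser of $f$ in $\Aut(\A^n_\k)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In dimension $2$, bounds for conjugating maps are given in \cite{Bl16,BC,CD}, and centralisers are described in \cite{Lamy,BC}. In higher dimension, the closest work that we know besides \cite{Bl16} is that of Vigny \cite{Vi}. He shows that two dynamically regular automorphisms of $\C^n$ with the same forward Julia set share an iterate, and notes that products give commuting maps that do not. In Theorem~\ref{Thm:Primitive}, neither $h$ nor $hfh^{-1}$ is assumed to be dynamically regular.
\end{remark}

\begin{remark}
Theorem~\ref{Thm:Primitive} is proved in two steps. In Section~\ref{Sec:Curves}, we use a non-archimedean disc to cover $\A^n$ by rational curves whose images under $h$ and under a high iterate of $f$ have controlled degree. In Section~\ref{Sec:Primitive}, we show that these curves either bound $h$ or produce an invariant fibration. The constant $C$ is not effective.

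Section~\ref{Sec:Examples} gives non-closed classes, from products in composite dimension and from isogenies of Drinfeld modules in positive characteristic. We do not classify the individual elements having a closed class in these two cases.
\end{remark}

\section{Preliminaries}
\subsection{Valuations and the behaviour at infinity}
Our valuations are real-valued and have the sign of a degree:
$$w(PQ)=w(P)+w(Q),\quad w(P+Q)\le\max(w(P),w(Q)),\quad w(0)=-\infty.$$
The value of a tuple is the maximum of the values of its entries. We write $H_\infty=\p^n\setminus\A^n$, and use freely the bound $\deg(g^{-1})\le\deg(g)^{n-1}$ \cite[Theorem 1.5]{BCW}.

In this section $f$ is dynamically regular, $d=\deg(f)$ and $\delta=\deg(f^{-1})$. The next lemma is classical.

\begin{lemma}\label{Lem:Escape}
Let $w$ be a valuation on an extension $F$ of $\k$, trivial on $\k$, and let $z\in F^n$ satisfy $w(z)>0$. Then either $w(f^mz)=d^mw(z)$ for all $m\ge0$, or $w(f^{-m}z)=\delta^mw(z)$ for all $m\ge0$.
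\end{lemma}
\begin{proof}
The reduction of $z$ is a point of $H_\infty$, which lies outside $I_f$ or outside $I_{f^{-1}}$. This gives the alternative for $m=1$. If $w(fz)=dw(z)$, then $fz$ cannot satisfy the second equality for $m=1$, so it satisfies the first, and we continue by induction. The other case is symmetric.
\end{proof}

Taking $w=\deg$ and $z=fu$, we obtain for $u\in\Aut(\A^n_\k)$ and $m\ge1$
\begin{equation}\label{Eq:Growth}
\deg(fu)\ge\deg(u)\ \Longrightarrow\ \deg(f^mu)=d^{m-1}\deg(fu).
\end{equation}
In particular $\deg(f^m)=d^m$. For a non-zero polynomial $P$, put
$$v_+(P)=\lim_{m\to\infty}d^{-m}\deg(P\circ f^m),\qquad v_-(P)=\lim_{m\to\infty}\delta^{-m}\deg(P\circ f^{-m}).$$
Both sequences are non-increasing. The limits extend to valuations on $\k(x_1,\dots,x_n)$, which are eigenvaluations in the sense of Favre and Jonsson \cite{FJ}:
$$v_+(P\circ f)=d\,v_+(P),\qquad v_-(P\circ f^{-1})=\delta\, v_-(P).$$
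They are non-negative on non-zero polynomials, and $v_\pm(x_1,\dots,x_n)=1$. Since $\Jac(f)$ is constant, the chain rule gives, for all polynomials $P_i$,
\begin{equation}\label{Eq:Jac}
v_+(\Jac(P_1,\dots,P_n))\le v_+(P_1)+\dots+v_+(P_n).
\end{equation}

\subsection{The type of a dynamically regular element}
We say that $f$ has \emph{type} $(a,b)$ if $a,b$ are positive integers with $a+b=n$ and $d^a=\delta^b$. In characteristic zero, $f$ has type $(1+\dim I_{f^{-1}},1+\dim I_f)$ \cite[Proposition 2.3.2]{Si}. In positive characteristic we only use examples whose type is evident.

\begin{lemma}\label{Lem:Degree}
Let $f$ have type $(a,b)$ and let $P$ be a non-constant polynomial. Then
$$\deg(P)\le2^{n-1}\max(v_+(P),v_-(P)),$$
and both $v_+(P)$ and $v_-(P)$ are positive.
\end{lemma}
\begin{proof}
Take a normal projective compactification of $\A^n$ on which $\mathrm{id}$, $f^m$, $f^{-m}$ extend to morphisms to $\p^n$. Let $L,L_+,L_-$ be the three pull-backs of $H_\infty$. They are nef, and
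$$L\le d^{-m}L_++\delta^{-m}L_-,\qquad L_+\le d^{2m}L_-,\qquad L_-\le\delta^{2m}L_+,$$
where the first inequality follows from Lemma~\ref{Lem:Escape}. The differences are supported outside $\A^n$, so they remain effective on the closure $S$ of the cycle $P=0$. Hence
$$\deg(P)=S\cdot L^{n-1}\le\sum_{i+j=n-1}\binom{n-1}{i}d^{-mi}\delta^{-mj}\,S\cdot L_+^i\cdot L_-^j.$$
If $i\le a-1$, then $j\ge b$ and
$$d^{-mi}\delta^{-mj}\,S\cdot L_+^i\cdot L_-^j\le d^{mi}\delta^{-mj}\,S\cdot L_-^{n-1}\le d^{-m}\deg(P\circ f^m).$$
If $i\ge a$, the same quantity is at most $\delta^{-m}\deg(P\circ f^{-m})$, by symmetry. Letting $m\to\infty$ gives the inequality. If $v_\mp(P)=0$, this inequality would fail for $P\circ f^{\mp m}$ with $m$ large.
\end{proof}

\begin{lemma}\label{Lem:Coprime}
If $\mathrm{char}(\k)=0$ and $1+\dim I_f$ is coprime to $n$, then $f$ is primitive.
\end{lemma}
\begin{proof}
We may assume that $\k=\C$. Let $(a,b)$ be the type of $f$. A general linear subspace of dimension $i\le a$ avoids $I_{f^m}=I_f$, so the $i$-th dynamical degree of $f$ is $\lambda_i(f)=d^i$. Similarly $\lambda_{n-i}(f)=\delta^i$ for $i\le b$. Each ratio $\lambda_i(f)/\lambda_{i-1}(f)$ is thus $d$ or $1/\delta$.

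Suppose that $\pi f=g\pi$, with $g$ birational on a base of dimension $l$. By Dinh and Nguy\^en \cite[Theorem 1.1 and \S3]{DN}, we have $\lambda_i(f)=\max_j\lambda_j(g)\lambda_{i-j}(f|\pi)$, and both sequences on the right are log-concave. So the $l$ ratios $\lambda_j(g)/\lambda_{j-1}(g)$ occur among those of $f$. Their product is $1$. If $a'$ of them equal $d$, then $d^{a'}=\delta^{l-a'}$, that is $a'n=al$. As $a$ is coprime to $n$, we find $l\in\{0,n\}$.
\end{proof}

\section{Rational curves of small degree}\label{Sec:Curves}
For a rational map $\gamma\colon\p^1\dashrightarrow\A^n$, we denote by $\deg(\gamma)$ the degree of $\gamma^*H_\infty$. This section is devoted to the following result.

\begin{proposition}\label{Prop:Curves}
Let $f\in\Aut(\A^n_\C)$ be dynamically regular of degree $d$, and let $D\ge1$. There is $C>0$ with the following property. If $h\in\Aut(\A^n_\C)$ satisfies $\deg(hfh^{-1})\le D$, and $m$ is large enough in terms of $h$, then a general point of $\A^n$ lies on a non-constant $\gamma\colon\p^1\dashrightarrow\A^n$ such that
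$$\deg(h\gamma)+v_+(h)\,d^{-m}\deg(f^m\gamma)\le C.$$
\end{proposition}

\subsection{A linear recurrence for differentials}\label{SubSec:Recurrence}
We adapt the classical method of cyclic vectors and Newton polygons. Let $\kappa$ be a field of characteristic zero, let $\sigma$ be a $\kappa$-automorphism of $\kappa[y_1,\dots,y_n]$, and let $K$ be the field of fractions. Let $v$ be a non-trivial valuation on $K$, trivial on $\kappa$, with $v\circ\sigma=dv$ for some integer $d\ge2$. For a derivation $\xi$, put
$$\|\xi\|=\sup_{P\ne0}\,(v(\xi P)-v(P)).$$
By logarithmic differentiation, it suffices to take the supremum over polynomials. We assume that $\|\partial/\partial y_i\|<\infty$ for each $i$.

Choose non-zero polynomials $t_1,\dots,t_r$, among which are $y_1,\dots,y_n$. Let $c=(c_{ij})_{i\in\Z,\,1\le j\le r}$ be indeterminates and let $K'=K(c)$. We extend $\sigma$ by $\sigma(c_{ij})=c_{i+1,j}$. We extend $v$ by putting $v(c_{ij})=-d^iv(t_j)$ and giving to an element of $K[c]$ the largest value of its terms. We still have $v\circ\sigma=dv$. Derivations and differentials of $K'$ are taken over $\kappa(c)$; all these derivations satisfy $\|\xi\|<\infty$. Put
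$$s_i=\sum_jc_{ij}\,\sigma^i(t_j),\qquad\text{so that }\sigma(s_i)=s_{i+1}\text{ and }v(s_i)=0.$$

Any $n$ consecutive $\dd s_i$ form a basis of $\Omega_{K'/\kappa(c)}$. Indeed, for each $i$ the forms $\dd\sigma^i(t_j)$ span this space, so the relevant determinant is a polynomial in $c$ having a non-zero specialisation. Let $\partial_0,\dots,\partial_{n-1}$ be the derivations dual to $\dd s_0,\dots,\dd s_{n-1}$. There are $a_1,\dots,a_n\in K'$ such that
\begin{equation}\label{Eq:Rec}
\dd s_k=\sum_{i=1}^n\sigma^k(a_i)\,\dd s_{k+i}\qquad\text{for all }k\in\Z.
\end{equation}
Let $\lambda$ be the largest real number such that
\begin{equation}\label{Eq:Slope}
v(a_i)+\lambda d^i\le\lambda\qquad\text{for }i=1,\dots,n.
\end{equation}
Equality holds for at least one $i$.

\begin{lemma}\label{Lem:Norm}
We have $\|\partial_i\|\le-\lambda d^i$ for $0\le i<n$, and $\|\partial_0\|=-\lambda$.
\end{lemma}
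\begin{proof}
For a non-zero derivation $\xi$, put $b_k=v(\xi s_k)-\lambda d^k$ and $\mu_k(\xi)=\max(b_k,\dots,b_{k+n-1})$. By \eqref{Eq:Rec} and \eqref{Eq:Slope}, $\mu_k\le\mu_{k+1}$. As $\xi=\sum(\xi s_i)\partial_i$, there is a constant $B$ with $|\mu_0(\xi)-\|\xi\||\le B$ for all $\xi$. Applying this to $\sigma^{-k}\xi\sigma^k$ gives $|\mu_k(\xi)-\|\xi\||\le Bd^k$. Hence
$$\|\xi\|=\lim_{k\to-\infty}\mu_k(\xi)\le\mu_0(\xi),$$
which proves the inequalities.

For $\xi=\partial_0$ we have $b_0=-\lambda$, and $b_k\le-\lambda$ for $k<n$. Suppose that there is a smallest $k_0\le0$ with $b_{k_0}=-\lambda$. Let $e$ be the largest index giving equality in \eqref{Eq:Slope}, and evaluate \eqref{Eq:Rec} on $\partial_0$ for $k=k_0-e$. The term $i=e$ strictly dominates those with $i<e$, by the choice of $k_0$, and those with $i>e$, by the choice of $e$. So $b_{k_0-e}=-\lambda$, a contradiction. Thus $\lim\mu_k(\partial_0)=-\lambda$.
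\end{proof}

\begin{lemma}\label{Lem:Strict}
One can choose $t_1,\dots,t_r$ such that $v(\partial_iP)<v(P)-\lambda d^i$ for each non-zero $P\in K'$ and each $0\le i<n$.
\end{lemma}
\begin{proof}
Let $G$ be the field of fractions of the graded ring of $(K,v)$. We denote initial forms by a bar; those of polynomials generate $G$.

The transcendence degree of $G$ over $\kappa$ is less than $n$. Otherwise, $n$ elements of $K$ would have algebraically independent initial forms. They would generate a subfield of finite index in $K$ with finitely generated value group, so $v(K^*)$ would be finitely generated. This is impossible, since $v(K^*)=d\,v(K^*)\ne0$.

Choose the $t_j$ such that $G$ is algebraic over $\kappa(\bar t_1,\dots,\bar t_r)$. As $\sigma$ induces an automorphism of $G$, the same holds for the initial forms of $\sigma^it_1,\dots,\sigma^it_r$, for each $i$. The graded ring of $K'$ has field of fractions $G(\bar c)$, purely transcendental over $G$. The specialisation argument used above shows that $\dd\bar s_0,\dots,\dd\bar s_{n-1}$ span $\Omega_{G(\bar c)/\kappa(\bar c)}$, a space of dimension less than $n$.

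By Lemma~\ref{Lem:Norm}, $\partial_i$ induces a derivation $\bar\partial_i$ of degree $-\lambda d^i$ on the graded ring, hence a $\kappa(\bar c)$-derivation of $G(\bar c)$. Since $\partial_0s_0=1$, we have $\lambda\le0$. If $\lambda=0$, then $(\bar\partial_i\bar s_j)_{0\le i,j<n}$ is the identity matrix, which contradicts the bound on the dimension. So $\lambda<0$, and this matrix is zero. Hence $\bar\partial_i=0$, which is the statement.
\end{proof}

\subsection{A uniform estimate}
Let $f,D,h$ be as in Proposition~\ref{Prop:Curves}. Put $N=v_+(h)$, which is positive by Lemma~\ref{Lem:Degree}. We apply \S\ref{SubSec:Recurrence} with
$$\kappa=\C,\qquad y=h(x),\qquad\sigma(P)=P\circ f,\qquad v=v_+.$$
This is allowed, since \eqref{Eq:Jac} gives
\begin{equation}\label{Eq:Der}
\|\partial/\partial x_i\|\le n-1,\qquad\|\partial/\partial y_i\|\le(n-1)N.
\end{equation}
Write $s=(s_0,\dots,s_{n-1})$, and let $\Sigma$ consist of the $y_j$ and the non-zero $\sigma^{-1}(a_i)$. For $\epsilon>0$, we say that $h$ is \emph{$\epsilon$-good} if, for some choice of the $t_j$, there is a non-zero $\Delta\in\C(c)[S_0,\dots,S_{n-1}]$ such that:
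\begin{enumerate}[$(a)$]
\item Each $P\in\Sigma$ satisfies $R_P(s,P)=0$ for some $R_P\in\C(c)[S][X]$ whose leading coefficient, constant coefficient and discriminant in $X$ divide $\Delta$.
\item For each non-zero multi-index $I=(I_0,\dots,I_{n-1})$,
$$v(\partial^I\Delta(s))+\sum_iI_i(\lambda d^i+\epsilon N)<v(\Delta(s)).$$
\end{enumerate}

\begin{lemma}\label{Lem:Good}
There is $\epsilon>0$ such that every $h$ with $\deg(hfh^{-1})\le D$ is $\epsilon$-good.
\end{lemma}
\begin{proof}
Otherwise, take such elements $h_\nu$, $\nu\ge1$, with $h_\nu$ not $\frac1\nu$-good, and put $N_\nu=v_+(h_\nu)$. Fix a non-principal ultrafilter on the integers $\nu$, and let $\kappa$ be the corresponding ultrapower of $\C$. A polynomial $P\in\kappa[y]$ is represented by a sequence $(P_\nu)$ of complex polynomials of bounded degree. The $h_\nu fh_\nu^{-1}$ and their inverses have bounded degree, so they define $g\in\Aut(\A^n_\kappa)$. Taking limits along the ultrafilter, put
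$$v_\infty(P)=\lim\frac{v_+(P_\nu\circ h_\nu)}{N_\nu}\in[0,\deg P]\qquad(P\ne0).$$
This defines a valuation on $\kappa(y)$, trivial on $\kappa$, with $v_\infty(y_1,\dots,y_n)=1$ and $v_\infty(P\circ g)=d\,v_\infty(P)$. By \eqref{Eq:Der}, it satisfies $\|\partial/\partial y_i\|\le n-1$.

Choose the $t_j$ for $v_\infty$ as in Lemma~\ref{Lem:Strict}. For $P\in\Sigma$, let $R_P$ be its minimal polynomial over $\kappa(c)(s)$, with denominators cleared. Let $\Delta$ be the product of the leading coefficients, constant coefficients and discriminants of the $R_P$. Applying Lemma~\ref{Lem:Strict} repeatedly gives
$$v_\infty(\partial^I\Delta(s))+\sum_iI_i\lambda d^i<v_\infty(\Delta(s))\qquad(I\ne0).$$
Only finitely many $\partial^I\Delta(s)$ are non-zero. So these inequalities remain true with $\lambda d^i+\epsilon$ in place of $\lambda d^i$, for some $\epsilon>0$.

The objects $t_j,a_i,R_P,\Delta$ involve finitely many elements of $\kappa$ and finitely many $c_{ij}$. They are thus represented by sequences satisfying the same algebraic identities for almost all $\nu$. By the definition of the extension to $K'$, the formula $v_\infty=\lim v/N_\nu$ also holds there, and in particular $\lambda=\lim\lambda_\nu/N_\nu$. Our finitely many strict inequalities then show that $h_\nu$ is $\epsilon$-good for almost all $\nu$, a contradiction.
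\end{proof}

\subsection{An analytic disc}
We fix a rational $\epsilon$ as in Lemma~\ref{Lem:Good}, an element $h$, and data satisfying $(a)$ and $(b)$. Let $\mathbb K$ be a complete algebraically closed extension of $(K',v)$ with value group $\R$. For $\eta>0$, let
$$\OO_\eta=\Big\{\sum b_lu^l\in\mathbb K[[u]]\ \Big|\ v(b_l)+l(\lambda+\eta)\to-\infty\Big\},$$
with the Gauss valuation $w_\eta=\max_l(v(b_l)+l(\lambda+\eta))$. This is the ring of functions on a closed disc. It is a principal ideal domain, and its units are the series whose constant term strictly dominates all other terms. The residue characteristic is zero, which has two consequences. First,
\begin{equation}\label{Eq:Integrate}
w_\eta(\varphi-\varphi(0))=w_\eta(\varphi')+\lambda+\eta\qquad(\varphi\in\OO_\eta).
\end{equation}
Second, every finite \'etale covering of the disc is trivial \cite[Theorem 6.3.2]{Be}. So a polynomial over $\OO_\eta$ whose leading coefficient and discriminant are units splits into linear factors.

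Consider the $\C(c)$-algebra homomorphism
$$\Theta\colon K'\to K'[[u]],\qquad\Theta P=\sum_{l\ge0}\frac{\partial_0^lP}{l!}\,u^l.$$
It satisfies $(\Theta P)'=\Theta(\partial_0P)$.

\begin{lemma}\label{Lem:Disc}
Let $m\ge0$ and $\eta=\epsilon Nd^{-m}$. Then $\Theta(\C(c)[x])\subset\OO_\eta$, and
$$w_\eta(\Theta\sigma^{-m}y_j)\le Nd^{-m}\qquad(j=1,\dots,n).$$
If $m$ is large enough, we also have $w_\eta(\Theta x_j)\le2$ for each $j$.
\end{lemma}
\begin{proof}
For $-m\le k\le0$, consider the assertion
$$(A_k)\qquad\Theta s_i\in\OO_\eta\ \text{ and }\ w_\eta(\Theta s_i-s_i)\le\lambda d^i+\eta\qquad(k\le i<k+n).$$
Let $\Delta^{(k)}$ and $R_P^{(k)}$ be obtained by applying $\sigma^k$ to the coefficients. Since $\eta\le d^k\epsilon N$, Taylor's formula at $(s_k,\dots,s_{k+n-1})$ and $(b)$ show that
\begin{equation}\label{Eq:Unit}
(A_k)\ \Longrightarrow\ \Delta^{(k)}(\Theta s_k,\dots,\Theta s_{k+n-1})\text{ is a unit of }\OO_\eta.
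\end{equation}

Assertion $(A_0)$ holds, because $\Theta s_0=s_0+u$ and $\Theta s_i=s_i$ for $0<i<n$. By $(a)$ and \eqref{Eq:Unit}, the polynomial $R_{y_j}(\Theta s,X)$ splits over $\OO_\eta$, so its root $\Theta y_j$ lies in $\OO_\eta$. As $\C[x]=\C[y]$, this gives the first claim. In particular, all $\Theta s_i$ lie in $\OO_\eta$, and $\Theta(K')$ lies in the field of fractions of $\OO_\eta$.

Assume $(A_k)$ and let $P\in\Sigma$. The equation $R_P^{(k)}$ and \eqref{Eq:Unit} show that $\Theta\sigma^kP$ and its inverse are integral over $\OO_\eta$. So $\Theta\sigma^kP$ is a unit, and
\begin{equation}\label{Eq:Value}
w_\eta(\Theta\sigma^kP)=v(\sigma^kP)=d^kv(P).
\end{equation}
By \eqref{Eq:Rec},
$$(\Theta s_{k-1})'=\sum_{i=1}^n\Theta(\sigma^{k-1}a_i)\,(\Theta s_{k-1+i})'.$$
Using \eqref{Eq:Integrate}, then \eqref{Eq:Value} for $P=\sigma^{-1}a_i$, and then \eqref{Eq:Slope}, we find
$$w_\eta(\Theta s_{k-1}-s_{k-1})\le\max_id^{k-1}(v(a_i)+\lambda d^i)+\eta\le\lambda d^{k-1}+\eta.$$
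By induction $(A_{-m})$ holds, and \eqref{Eq:Value} for $P=y_j$ gives the second claim.

Finally, $v(\partial_0^lx_j)+l\lambda\le1$ for all $l$, by Lemma~\ref{Lem:Norm}. The case $m=0$ gives $B\ge0$ with $v(\partial_0^lx_j)+l(\lambda+\epsilon N)\le B$ for all $l$. A convex combination of the two yields $w_\eta(\Theta x_j)\le1+d^{-m}B$.
\end{proof}

\begin{lemma}\label{Lem:Volume}
Let $\eta$ be as above and let $\mu=w_\eta\circ\Theta$, a valuation on $\C(x)$. For all $z_1,\dots,z_n\in\C(x)$,
$$\mu(\Jac(z_1,\dots,z_n))\le\mu(z_1)+\dots+\mu(z_n)-\eta.$$
\end{lemma}
\begin{proof}
Fix $l\ge0$. Put $X_j=\sigma^{-l}x_j$, $\xi_j=\partial/\partial X_j$ and $\alpha=(n-1)d^{-l}$. By \eqref{Eq:Der}, $\|\xi_j\|\le\alpha$. As $\partial_0=\sum(\partial_0X_j)\xi_j$ and $\|\partial_0\|=-\lambda$, we may assume after renumbering that $v(\partial_0X_1)\ge-\lambda-\alpha$.

On $\OO_\eta\cap K'[[u]]$, let $D_1=\dd/\dd u$, and for $i\ge2$ let $D_i$ act by $\xi_i$ on the coefficients. These derivations increase $w_\eta$ by at most $-\lambda-\eta$ and $\alpha$ respectively, and the same bounds hold on the field of fractions. Hence
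$$w_\eta(\det(D_i\Theta z_j))\le\sum_j\mu(z_j)-\lambda-\eta+(n-1)\alpha.$$
By the chain rule, $\det(D_i\Theta z_j)$ equals $\det(D_i\Theta X_j)\cdot\Theta(\Jac(z))$ up to a factor in $\C^*$. The series $\det(D_i\Theta X_j)$ has constant term $\partial_0X_1$, so its value is at least $-\lambda-\alpha$. Thus $\mu(\Jac(z))\le\sum\mu(z_j)-\eta+n\alpha$, and we let $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{Prop:Curves}$]
Take $m$ large, and put $N'=Nd^{-m}$ and $\eta=\epsilon N'$. Let $Y$ be a smooth projective compactification of $\A^n$ on which $\mathrm{id}$ and $hf^{-m}$ extend to morphisms to $\p^n$, and let $L$ and $M$ be the two pull-backs of $H_\infty$. Choose a rational $\theta\in[N'/2,N']$. The divisor $H=M+\theta L$ is nef and big.

We claim that no positive multiple $l(K_Y+\frac\epsilon4H)$ has a non-zero section. On $\A^n$, such a section is $Q\,(\dd x_1\wedge\dots\wedge\dd x_n)^{\otimes l}$ for a polynomial $Q$, and $\mu(Q)\ge v_+(Q)\ge0$. Choose \'etale coordinates $z_1,\dots,z_n$ near the centre of $\mu$ on $Y$, so that $\mu(z_i)\le0$. Then $Q=\varphi\,\Jac(z)^l$, where $\varphi$ is a local section of $\OO_Y(\frac{l\epsilon}4H)$. A local equation of $L$ is the inverse of whichever of $1,x_1,\dots,x_n$ has the largest value. The same holds for $M$, with $\sigma^{-m}y_j$ in place of $x_j$. Lemma~\ref{Lem:Disc} thus gives
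$$\mu(\varphi)\le\tfrac{l\epsilon}4(N'+2\theta)\le\tfrac34l\eta.$$
By Lemma~\ref{Lem:Volume}, $\mu(Q)\le-l\eta/4<0$. This contradiction proves the claim.

As $H$ is big, $K_Y+\frac\epsilon5H$ is then not pseudo-effective. By \cite[Theorem 0.2]{BDPP}, it has negative degree on the members $\Gamma$ of some covering family of irreducible curves. In particular $-K_Y\cdot\Gamma>0$. As $H$ is nef, the theorem of Miyaoka and Mori \cite[II.5.8]{Ko} gives through each point of $\Gamma$ a rational curve $R$ with
$$H\cdot R\le2n\,\frac{H\cdot\Gamma}{-K_Y\cdot\Gamma}\le\frac{10n}\epsilon.$$
When $R$ meets $\A^n$, let $\gamma$ be its normalisation followed by $f^{-m}$. Then $\deg(h\gamma)=M\cdot R$ and $\deg(f^m\gamma)=L\cdot R$, so we can take $C=20n/\epsilon$.
\end{proof}

\section{Conjugacy classes of primitive elements}\label{Sec:Primitive}
We now glue the curves of Proposition~\ref{Prop:Curves}, following the method of Koll\'ar, Miyaoka and Mori \cite{KMM}.

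Let $Y$ be a complex projective manifold. A morphism $\gamma\colon\p^1\to Y$ is \emph{free} if $\gamma^*T_Y$ is globally generated. We use the following facts from \cite[II.3 and II.7.6]{Ko}. A rational curve through a very general point is free. The space of free morphisms is smooth, and so is its evaluation map. A general deformation of a free curve avoids a given subset of codimension $\ge2$. Two free curves glued at a point can be smoothed to a free curve.

For $\gamma$ free, let $E_\gamma\subset\gamma^*T_Y$ be the sum of the summands of positive degree. It is the annihilator of $H^0(\gamma^*\Omega_Y)$, so its rank is $\dim Y-h^0(\gamma^*\Omega_Y)$.

\begin{proposition}\label{Prop:Bound}
Let $f\in\Aut(\A^n_\C)$ be dynamically regular and primitive, of degree $d$, and let $D\ge1$. There is $C$ such that, if $\deg(hfh^{-1})\le D$ and $m$ is large enough in terms of $h$, then
$$v_+(h)\deg(f^mh^{-1})\le Cd^m.$$
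\end{proposition}
\begin{proof}
We may assume that $D\ge d$. Let $t_0$ be the constant of Proposition~\ref{Prop:Curves}. Take a smooth projective compactification $Y$ of $\A^n$ on which $h$ and $f^m$ extend to morphisms to $\p^n$. Let $M$ and $L$ be the two pull-backs of $H_\infty$, and put $H=M+v_+(h)d^{-m}L$. We only consider curves meeting $\A^n$. They satisfy $H\cdot f\gamma\le D\,H\cdot\gamma$.

Let $\rho(t)$ be the largest rank of $E_\gamma$, for $\gamma$ free with $H\cdot\gamma\le t$. Proposition~\ref{Prop:Curves} gives $\rho(t_0)\ge1$. Since $\rho$ is non-decreasing and at most $n$, there is $t\in[t_0,(D+1)^nt_0]$ with $\rho(t)=\rho((D+1)t)$. Denote this number by $e$. We call a free curve \emph{maximal} if $H\cdot\gamma\le t$ and $E_\gamma$ has rank $e$. This is an open condition, so maximal curves cover a dense open set $U\subset Y$.

Let $\gamma$ be maximal, let $\gamma'$ be free with $H\cdot\gamma'\le Dt$, and suppose that $\gamma(0)=\gamma'(0)=x$. Let $\gamma''$ be a free smoothing of their union. By semicontinuity,
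$$h^0(\gamma''^*\Omega_Y)\le n-\dim(E_\gamma(0)+E_{\gamma'}(0)).$$
As $H\cdot\gamma''\le(D+1)t$, the rank of $E_{\gamma''}$ is at most $e$. Therefore
\begin{equation}\label{Eq:Inclusion}
E_{\gamma'}(0)\subset E_\gamma(0)\qquad\text{in }T_xY.
\end{equation}
In particular $E_\gamma(0)$ depends only on $x$. As the evaluation map is smooth, we obtain a subbundle $E\subset T_U$ of rank $e$.

The deformations of a maximal $\gamma$ that fix $\gamma(0)$ form a smooth variety, with tangent space $H^0(\gamma^*T_Y(-1))$. At each maximal curve in this variety, the differential of the evaluation at $1\in\p^1$ has as image the fibre of $E$. So each point of $U$ lies on an $e$-dimensional subvariety tangent to $E$. Hence $E$ is a foliation with algebraic leaves. It is thus the relative tangent bundle, on a dense open set, of a dominant rational map $\pi$ with irreducible general fibres.

A general maximal curve $\gamma$ avoids the indeterminacy locus of $f\colon Y\dashrightarrow Y$. The differential of $f$ then gives a generically bijective map $\gamma^*T_Y\to(f\gamma)^*T_Y$. So $f\gamma$ is free, and $E_\gamma$ is sent into $E_{f\gamma}$. Since $H\cdot f\gamma\le Dt$, \eqref{Eq:Inclusion} shows that $f$ preserves $E$, and hence permutes the general fibres of $\pi$. As $f$ is primitive and $e\ge1$, we obtain $e=n$.

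The deformations of a maximal $\gamma$ fixing $x=\gamma(0)$ therefore cover a dense subset of $Y$. So each effective divisor $Z$ has multiplicity at most $Z\cdot\gamma$ at $x$. Counting sections with the asymptotic Riemann--Roch formula gives $A^n\le(A\cdot\gamma)^n$ for each ample divisor $A$, and thus for each nef real divisor. We conclude that
$$v_+(h)\,d^{-m}\deg(f^mh^{-1})=v_+(h)\,d^{-m}L\cdot M^{n-1}\le H^n\le t^n,$$
and $t\le(D+1)^nt_0$ is bounded independently of $h$ and $m$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Primitive}$]
The criterion for primitivity is Lemma~\ref{Lem:Coprime}.

$(1)$ A sequence of elements $h$ contradicting the statement would be defined, together with $f$, over a countable algebraically closed field, which embeds in $\C$. Primitivity is unchanged by an extension of algebraically closed fields, since an invariant fibration can be specialised. We may thus assume that $\k=\C$.

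Replacing $h$ with some $hf^i$, we assume that $u=h^{-1}$ has the smallest degree among the $f^iu$, $i\in\Z$. By \eqref{Eq:Growth}, $\deg(f^mu)\ge d^{m-1}\deg(u)$. Proposition~\ref{Prop:Bound} then bounds $v_+(h)\deg(u)$ in terms of $f$ and $D$. The same argument for $f^{-1}$ and $D^{n-1}$ bounds $v_-(h)\deg(u)$. By Lemma~\ref{Lem:Degree}, $\deg(h)$ is bounded.

$(2)$ By $(1)$, the elements of $C(f)$ of degree $\le D$ are the elements of degree $\le D$ of one of the closed sets \eqref{Eq:Blanc}.

$(3)$ By $(1)$, it suffices to show that only finitely many endomorphisms of degree $\le C$ commute with $f$. We argue as in \cite{Bl16}. These endomorphisms form a closed subset of an affine space. If it were infinite, it would have a $\k((t))$-point $\alpha$ with a pole. Let $w$ be the order of pole in $t$, viewed as a valuation on $\k((t))(x)$. Then $w(\alpha)>0$ and $w(f^{\pm1}\alpha)=w(\alpha f^{\pm1})\le w(\alpha)$, contradicting Lemma~\ref{Lem:Escape}.
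\end{proof}

\section{Conjugacy classes that are not closed}\label{Sec:Examples}
For $t\in\k^*$, we denote by $\ell_t$ the linear map that multiplies the first coordinate by $t$ and fixes the others.

\subsection{Composite dimension}
Let $n=lm$ with $l,m\ge2$. For $c\in\k^*$, the automorphism
$$u_c=(x_2+x_1^2,\ \dots,\ x_m+x_{m-1}^2,\ (-1)^{m-1}cx_1)$$
of $\A^m$ has Jacobian $c$. The highest homogeneous part of its inverse is $(0,\dots,0,\pm(x_m/c)^{2^{m-1}})$.

\begin{proposition}\label{Prop:Composite}
If $\mathrm{char}(\k)=0$, the product of $l$ factors
$$f=u_2\times u_{1/2}\times u_1\times\dots\times u_1\in\SAut(\A^n_\k)$$
is dynamically regular, and $C(f)$ is not closed.
\end{proposition}
\begin{proof}
The coefficients of $f$ and $f^{-1}$ lie in $\Z[1/2]$. For each variable, some component of the highest homogeneous part of $f$ or of $f^{-1}$ is a power of this variable, multiplied by a unit of $\Z[1/2]$. So $f$ is dynamically regular.

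The set $J=\{t\in\k^*\mid\ell_tf\ell_t^{-1}\in C(f)\}$ is the group of Jacobians of the automorphisms commuting with $f$. It is infinite, as $u_2\times\mathrm{id}$ commutes with $f$. If $C(f)$ were closed, $J$ would be closed, hence equal to $\k^*$.

Extend the $3$-adic valuation to $\k$, and let $w$ be its Gauss extension to $\k(x)$. The description of the highest homogeneous parts shows that $\max(w(fz),w(f^{-1}z))>w(z)$ whenever $w(z)>0$. If $h$ commutes with $f$, then $w(f^{\pm1}h)=w(hf^{\pm1})\le w(h)$, so $w(h)\le0$. Hence $\Jac(h)$ is integral for $w$, and $1/3\notin J$.
\end{proof}

\subsection{Positive characteristic}
Assume that $\mathrm{char}(\k)=p>0$ and $n=r+1\ge3$. We use coordinates $x_0,\dots,x_r$. For $a\in\k$, put
$$f_a=(x_0-aX_{r-1}-X_r,\ X_1,\ \dots,\ X_r),\qquad\text{where }X_i=x_i+x_{i-1}^p.$$
This is an additive element of $\SAut(\A^n_\k)$, of degree $d=p$, and its inverse has degree $\delta=p^r$. In $H_\infty$, the set $I_{f_a}$ is the point $x_0=\dots=x_{r-1}=0$, and $I_{f_a^{-1}}$ is the hyperplane $x_0+ax_{r-1}+x_r=0$. So $f_a$ is dynamically regular, of type $(r,1)$.

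\begin{lemma}\label{Lem:Additive}
If $f_a$ and $f_b$ are conjugate in $\Aut(\A^n_\k)$, they are conjugate by an additive automorphism.
\end{lemma}
\begin{proof}
Suppose that $hf_a=f_bh$. The point $h(0)$ is fixed by $f_b$, so the translation by $-h(0)$ commutes with $f_b$, and we may assume that $h(0)=0$. The map $\Phi(x,x')=h(x+x')-h(x)-h(x')$ satisfies $f_b\Phi=\Phi\circ(f_a\times f_a)$. Suppose that $\Phi\ne0$.

Let $v_\pm$ be the valuations associated with $f_a$. For $\alpha,\beta>0$, let $w_{\alpha,\beta}$ be the tensor product of the filtrations $\alpha v_+$ on $\k[x]$ and $\beta v_-$ on $\k[x']$. Explicitly, if the $P_i$ have linearly independent initial forms for $v_+$, then
$$w_{\alpha,\beta}\Big(\sum P_i(x)Q_i(x')\Big)=\max_i\,(\alpha v_+(P_i)+\beta v_-(Q_i)).$$
This is a valuation, since its graded ring is a tensor product of two domains over an algebraically closed field.

As $\Phi(x,0)=\Phi(0,x')=0$, each component of $\Phi$ can be written in this way with all $P_i$ and $Q_i$ vanishing at the origin. By Lemma~\ref{Lem:Degree}, there are thus $A,B>0$ such that $w_{\alpha,\beta}(\Phi)=A\alpha+B\beta$ whenever $\beta/\alpha$ is small. For $w=w_{1,\beta}$ with $\beta$ small enough, we obtain
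$$w(f_b\Phi)=dA+B\beta/\delta<d\,w(\Phi),\qquad w(f_b^{-1}\Phi)=A/d+\delta B\beta<\delta\,w(\Phi).$$
This contradicts Lemma~\ref{Lem:Escape}.
\end{proof}

Let $\k\{\tau\}$ be the ring of additive polynomials in one variable under composition, where $\tau(z)=z^p$, and put
$$\phi_a=1+a\tau^{r-1}+\tau^r.$$
Up to normalisation, these Drinfeld modules and the isogenies \eqref{Eq:Isogeny} below are those used by Bassa, Beelen, Garcia and Stichtenoth \cite{BBGS}. The next proof uses their motives, in the sense of Anderson \cite{An}.

\begin{lemma}\label{Lem:Isogeny}
The elements $f_a$ and $f_b$ are conjugate in $\Aut(\A^n_\k)$ if and only if $\psi\phi_a=\phi_b\psi$ for some right divisor $\psi\in\k\{\tau\}$ of a power of $\phi_a$.
\end{lemma}
\begin{proof}
Let $M_a$ be $\k\{\tau\}$, viewed as a $\k[T]$-module where $\k$ acts on the left and $T$ acts by right multiplication by $\phi_a$. It is free, with basis $1,\dots,\tau^{r-1}$. Left multiplication by $\tau$ commutes with $T$. Let $V_a$ be the space of additive polynomials in $x_0,\dots,x_r$, with the commuting operators $FP=P^p$ and $T^{-1}P=P\circ f_a$. The $\k$-linear map
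$$V_a\to M_a[T^{-1}],\qquad x_i^{p^j}\mapsto(T^{-1}-1)^j\tau^{i+j},$$
turns $F$ into $(T^{-1}-1)\tau$. It commutes with $T^{-1}$, as one checks on $x_1,\dots,x_r$ and on $x_0+ax_{r-1}+x_r$. The $\k[T^{\pm1}]$-span of $x_0,\dots,x_{r-1}$ contains $x_r=(T-1)x_0-ax_{r-1}$, and contains $Fx_i=(T^{-1}-1)x_{i+1}$ for $i<r$. It is thus stable under $F$, and equal to $V_a$. These generators are sent to a basis, so our map is an isomorphism.

Additive automorphisms $h$ with $hf_a=f_bh$ correspond to module isomorphisms $V_b\to V_a$ commuting with $F$. As the modules are torsion-free, they correspond to isomorphisms $M_b[T^{-1}]\to M_a[T^{-1}]$ commuting with $\tau$. Up to a power of $T$, a non-zero homomorphism commuting with $\tau$ is the right multiplication by some $\psi\in\k\{\tau\}$ with $\psi\phi_a=\phi_b\psi$. It is injective, and it is surjective if and only if $\psi$ is a right divisor of a power of $\phi_a$. Lemma~\ref{Lem:Additive} completes the proof.
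\end{proof}

\begin{proposition}\label{Prop:CharP}
The class $C(f_1)$ is not closed.
\end{proposition}
\begin{proof}
Let $S$ be the set of $b\in\k$ such that $f_b$ is conjugate to $f_1$ in $\Aut(\A^n_\k)$. It is the projection of
$$\{(t,b)\in\k^*\times\k\mid\ell_tf_b\ell_t^{-1}\in C(f_1)\}.$$
If $C(f_1)$ were closed, $S$ would be constructible. We show that both $\k\setminus S$ and $S$ are infinite.

Write $\phi=\phi_1$ and $W_m=\ker(\phi^m)\subset\overline{\F}_p$. As $\phi$ is separable, $W_m$ has $p^{rm}$ elements for each $m$. With $T$ acting by $\phi$, it is therefore a free $\F_p[T]/(T^m)$-module of rank $r$.

$(i)$ Let $\k_0$ be the field generated over $\F_{p^r}$ by all the $W_m$. Its Galois group over $\F_{p^r}$ embeds in $\GL(r,\F_p[[T]])$, which has a pro-$p$ subgroup of finite index. So $\overline{\F}_p\setminus\k_0$ is infinite. Let $b\in S$, and let $\psi$ be as in Lemma~\ref{Lem:Isogeny}. It is separable, its roots lie in some $W_m$, and its leading coefficient $c$ satisfies $c^{p^r}=c$. So $\psi\in\k_0\{\tau\}$, and $\psi\phi=\phi_b\psi$ gives $b\in\k_0$. Hence $\k\setminus S$ is infinite.

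$(ii)$ Let $z$ be a non-zero root of $\phi_a$, and put $u=z^{p-1}$ and $b=au^{1-p^{r-1}}$. Then $\tau-u$ is a right divisor of $\phi_a$, and
\begin{equation}\label{Eq:Isogeny}
(\tau-u)\phi_a=\phi_b(\tau-u).
\end{equation}
Indeed, comparing coefficients reduces this to $a^p+u^{p^r}=b+u$. Writing $Z=z^{p^{r-1}}$, we have $a=-(z+Z^p)/Z$, and both sides equal $-(z/Z)^p$. In particular, $a\in S$ implies $b\in S$.

Suppose that $S$ is finite. The elements $u$ obtained from all $a\in S$ then lie in one finite field $\F_{p^e}$. If $a\in S$ and $W\subset\k$ is a finite subgroup on which $\phi_a$ acts nilpotently, then $W$ is the kernel of a product of such factors $\tau-u$. This follows by induction on $|W|$: choose a non-zero root $z\in W$ of $\phi_a$, and replace $(a,W)$ with $(b,(\tau-u)W)$.

Hence $\tau^e$, which commutes with $\phi$, preserves every submodule of $W_m$. It thus acts on $W_m$ as a scalar $Q\in\F_p[T]$, with $\deg Q<m$. For $rm>e$, the element $\tau^e-Q(\phi)$ has degree less than $rm$ in $\tau$ and vanishes on $W_m$, so $\tau^e=Q(\phi)$. Comparing constant terms gives $Q(1)=0$. Then $\phi-1=\tau^{r-1}+\tau^r$ is a right divisor of $\tau^e$. This is impossible, as it has a non-zero root.
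\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Main}$]
For $n=2$, assertion $(1)$ is \cite[Theorem 1.1]{Bl16}. If $\mathrm{char}(\k)=0$ and $n$ is prime, then $1+\dim I_f\in\{1,\dots,n-1\}$ is coprime to $n$, and Theorem~\ref{Thm:Primitive} applies. In the remaining cases $(1)$ fails, by Proposition~\ref{Prop:Composite} in characteristic zero and by Proposition~\ref{Prop:CharP} in positive characteristic.
\end{proof}

\begin{thebibliography}{BDPP13}
\bibitem[And86]{An} G. W. Anderson, \emph{$t$-motives}, Duke Math. J. 53 (1986), 457--502.
\bibitem[BCW82]{BCW} H. Bass, E. Connell, D. Wright, \emph{The Jacobian conjecture: reduction of degree and formal expansion of the inverse}, Bull. Amer. Math. Soc. 7 (1982), 287--330.
\bibitem[BBGS15]{BBGS} A. Bassa, P. Beelen, A. Garcia, H. Stichtenoth, \emph{Towers of function fields over non-prime finite fields}, Mosc. Math. J. 15 (2015), 1--29.
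\bibitem[Ber93]{Be} V. G. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993), 5--161.
\bibitem[Bla16]{Bl16} J. Blanc, \emph{Conjugacy classes of special automorphisms of the affine spaces}, Algebra Number Theory 10 (2016), 939--967; arXiv:1412.8733.
\bibitem[BC16]{BC} J. Blanc, S. Cantat, \emph{Dynamical degrees of birational transformations of projective surfaces}, J. Amer. Math. Soc. 29 (2016), 415--471.
\bibitem[BDPP13]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un, T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013), 201--248.
\bibitem[CD24]{CD} S. Cantat, R. Dujardin, \emph{Holomorphically conjugate polynomial automorphisms of $\C^2$ are polynomially conjugate}, arXiv:2403.19621.
\bibitem[DN11]{DN} T.-C. Dinh, V.-A. Nguy\^en, \emph{Comparison of dynamical degrees for semi-conjugate meromorphic maps}, Comment. Math. Helv. 86 (2011), 817--840.
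\bibitem[FJ07]{FJ} C. Favre, M. Jonsson, \emph{Eigenvaluations}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 309--349.
\bibitem[Kol96]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem[KMM92]{KMM} J. Koll\'ar, Y. Miyaoka, S. Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. 36 (1992), 765--779.
\bibitem[Lam01]{Lamy} S. Lamy, \emph{L'alternative de Tits pour $\Aut[\C^2]$}, J. Algebra 239 (2001), 413--437.
\bibitem[Sib99]{Si} N. Sibony, \emph{Dynamique des applications rationnelles de $\p^k$}, Panor. Synth\`eses 8 (1999), 97--185.
\bibitem[Vig26]{Vi} G. Vigny, \emph{Rigidity of the Julia set for H\'enon--Sibony maps}, arXiv:2605.20935.
\end{thebibliography}
\end{document}
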